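\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{main}{\sc Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Db}{\mathsf{D}^b}
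\newcommand{\Der}{\mathsf{D}}
\newcommand{\Mod}[1]{\mathsf{Mod}_{#1}}
\newcommand{\Comod}[1]{{}_{#1}\mathsf{Comod}}
\newcommand{\comod}[1]{{}_{#1}\mathsf{comod}}
\newcommand{\emp}{\varnothing}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title{Categories of comodules and monoidal homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a field $\Bbbk$ and an infinite cardinal $\kappa$, we construct a Hopf algebra $H_\kappa$ such that every algebraic rigid monoidal triangulated category over $\Bbbk$ of size at most $\kappa$ is a Verdier quotient, by a tensor ideal, of the bounded derived category of finite dimensional $H_\kappa$-comodules. Without rigidity, a pointed bialgebra has the same property. We deduce that every combinatorial monoidal dg model category with cofibrant unit is monoidally Quillen equivalent to a model structure on the comodules over a bialgebra, which can be chosen Hopf in the rigidly compactly generated case. No fibre functor is assumed, and the bialgebras are ordinary ones, without grading, differential or associator.
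\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and methods.}
B. Pareigis \cite[Theorem 18]{Pareigis} identified complexes of vector spaces, together with their tensor product, with the comodules over the pointed Hopf algebra
$$P=\Bbbk\langle x,y^{\pm1}\rangle/(x^2,\,xy+yx).$$
D. Tambara \cite{Tambara} obtained the non-negative complexes from the coendomorphism bialgebra of a finite dimensional algebra. A. Ardizzoni, L. El Kaoutit and C. Menini \cite{AEM} extended this to coendomorphism bialgebroids, by means of Tannaka reconstruction and descent. They observe that their equivalence transports the monoidal model structure of complexes to a category of comodules, and they name the prospect of such model structures as one of their main motivations. This raises a general question: \emph{which monoidal homotopy theories live on the comodules over a bialgebra, or over a Hopf algebra?} We answer it over a field. For bialgebras, all the differential graded ones do. For Hopf algebras and small categories, rigidity is the only further condition.

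Homotopy theories have been attached to a given Hopf algebra or comonad in many ways, see for instance \cite{HS,HW}. In hopfological algebra \cite{Khovanov,Qi,GJN} one replaces $P$ by another Hopf algebra and passes to the stable category. R. Laugwitz and Y. Qi \cite{LQ} categorified the cyclotomic rings by taking a further quotient by a tensor ideal. In the opposite direction, the derived forms of Tannaka duality \cite{Pridham,JFR} start from a category \emph{with a fibre functor} and produce a dg or homotopy coherent bialgebra. Fibre functors often fail to exist, see Example \ref{ex:fib}. The presentation theorems of \cite{Dugger,NS} need no fibre functor, but they produce categories of simplicial presheaves. To our knowledge, no earlier result realizes general monoidal homotopy theories on comodules over ordinary bialgebras.

Our method is to apply Tannaka reconstruction to a free resolution of the given category $\cT$. We build a monoidal dg category $\cG$ which is free as a graded monoidal category. It has a fibre functor, and hence an infinite comatrix bialgebra $H$ as in \cite{EG,AEM}. We then construct monoidal functors
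\begin{equation}\label{eq:span}
\Db(\comod{H})\xleftarrow{\quad\Omega\quad}\rH^0\Tw(\cG)\xrightarrow{\quad\Phi\quad}\cT
\end{equation}
on the twisted complexes over $\cG$, and prove that $\Omega$ is an equivalence and that $\Phi$ is a Verdier quotient functor.

There are two main difficulties. The duals in $\cT$ exist only up to homotopy, whereas those of comodules are strict. Moreover, the comodules must have no extensions beyond those prescribed by $\cG$. Both points rest on a computation of the morphisms of $\cG$, which uses the theorems of A. Delpeuch and J. Vicary \cite{DV} on planar diagrams. Our treatment of homotopy duals adapts the resolution of an isomorphism in \cite[3.7]{Drinfeld}; compare \cite{RV} for a single adjunction. The use of a chain of iterated duals goes back to \cite{Takeuchi}. The proof that $\Omega$ is an equivalence is a form of Ringel duality \cite{Ringel}. This technique was applied to Manin's Hopf algebras by T. Raedschelders and M. Van den Bergh \cite{RVdB}, and developed for monoidal categories by J. Flake and J. Gruber \cite{FG}.

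\subsection{Description of the main results.}
Fix a field $\Bbbk$ and an infinite cardinal $\kappa$. In Subsection \ref{ss:G} we define a Hopf algebra $H_\kappa$ with bijective antipode and a pointed bialgebra $L_\kappa$. They depend only on $\Bbbk$ and $\kappa$. A monoidal triangulated category is called \emph{algebraic} if it is a quotient of the homotopy category of a small pretriangulated monoidal dg category by a thick tensor ideal. Our first main result is Theorem \ref{thm:A} below.

\begin{main}
Let $\cT$ be a $\Bbbk$-linear monoidal triangulated category of size at most $\kappa$. The following are equivalent.
\begin{enumerate}
\item $\cT$ is algebraic and rigid.
\item $\cT\simeq\Db(\comod{H})/\cN$ for some Hopf algebra $H$ with bijective antipode and some thick tensor ideal $\cN$.
\item $\cT\simeq\Db(\comod{H_\kappa})/\cN$ for some thick tensor ideal $\cN$.
\end{enumerate}
They remain equivalent if rigidity is omitted in (1), any bialgebra is allowed in (2), and $H_\kappa$ is replaced by $L_\kappa$ in (3).
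\end{main}

Thus, within a given size, one Hopf algebra accounts for the perfect complexes on all $\Bbbk$-schemes and for the derived and stable categories of all tensor categories. Combining this with Pareigis's theorem, we answer the question on model structures in Theorem \ref{thm:B}.

\begin{main}
Let $\cM$ be a combinatorial monoidal dg model category over $\Bbbk$ with cofibrant unit. For large $\kappa$, the category of comodules over the pointed bialgebra $P\otimes L_\kappa$ has a monoidal model structure, with the monomorphisms as cofibrations, which is monoidally Quillen equivalent to $\cM$. If $\Ho(\cM)$ is compactly generated and its compact objects form a rigid monoidal subcategory, then the same holds for the Hopf algebra $P\otimes H_\kappa$.
\end{main}

Both theorems depend on the following freeness property, proved as Theorem \ref{thm:C}.

\begin{main}
For $H=H_\kappa$ and for $H=L_\kappa$, the functor $\Omega$ of \eqref{eq:span} is an equivalence of monoidal triangulated categories.
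\end{main}

Braidings cannot be included in these statements, see Remark \ref{rem:sharp}.

\subsection{Notions and notations.}\label{ss:not}
Everything is linear over $\Bbbk$, and differentials have degree $+1$. We write $\Comod{H}$ for the left comodules over $H$ and $\comod{H}$ for the finite dimensional ones. Monoidal functors are strong unless called lax. A left dual $X^+$ of $X$ comes with maps $\eps:X^+\otimes X\to\mathbf 1$ and $\eta:\mathbf 1\to X\otimes X^+$. \emph{Rigid} means that all objects have left and right duals. Tensor ideals are two-sided. The \emph{size} of a category is the number of morphisms in a skeleton.

For a small dg category $\cA$, we denote by $\Mod{\cA}$ the right dg modules with the projective model structure, and by $\Der(\cA)$ their derived category \cite{Keller}. Objects of $\cA$ are identified with representable modules, and $\Tw(\cA)\subset\Mod{\cA}$ consists of the finite one-sided twisted complexes. If $\cA$ is monoidal, these categories are monoidal under Day convolution.

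An algebraic monoidal triangulated category is thus one of the form $\cT=\rH^0(\cA)/\cK$, where $\cA$ is a small monoidal dg category closed under shifts and cones, and $\cK$ is a thick tensor ideal. When we call $\cT$ rigid, we ask nothing of $\cA$. The localizing subcategory $\Loc(\cK)\subset\Der(\cA)$ is a tensor ideal, so $\hT=\Der(\cA)/\Loc(\cK)$ is monoidal. A map which becomes invertible in $\hT$ is called an \emph{equivalence}. By \cite[\S 2]{Neeman}, $\cT$ is a full subcategory of compact generators of $\hT$, and
\begin{equation}\label{eq:roof}
\Hom_{\hT}(X,N)=\varinjlim_{E\to X}\rH^0N(E)\qquad(X\in\cA,\ N\in\Mod{\cA}),
\end{equation}
where $E\to X$ runs over the equivalences in $\rH^0(\cA)$.

A \emph{monoidal dg model category} is a $\Ch(\Bbbk)$-model category which is also a monoidal model category \cite[Chapter 4]{Hovey}, and whose tensor product is a dg functor commuting with tensors by complexes. We always assume that it is combinatorial and that its unit is cofibrant. By a \emph{monoidal Quillen equivalence} we mean a Quillen equivalence whose left adjoint $F$ is lax monoidal, in such a way that $\mathbf 1\to F\mathbf 1$ and $FX\otimes FY\to F(X\otimes Y)$ are weak equivalences for cofibrant $X,Y$. It induces a monoidal equivalence of homotopy categories.

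\section{Cellular categories and the universal Hopf algebra.}

\subsection{Diagrams and cellular categories.}
A \emph{signature} consists of a set of \emph{letters} and a set of \emph{generators} $g$. Each generator has a degree $|g|$, and a source $sg$ and a target $tg$ which are words in the letters. The empty word is $\emp$. A \emph{step} is an expression $ugv$, with $u,v$ words, going from $u(sg)v$ to $u(tg)v$. An \emph{exchange} is the replacement of two consecutive steps
$$\bigl(u\,g\,v\,(sg')\,w,\ \ u\,(tg)\,v\,g'\,w\bigr)\quad\text{by}\quad\bigl(u\,(sg)\,v\,g'\,w,\ \ u\,g\,v\,(tg')\,w\bigr).$$
A pair of the first form is \emph{reducible}. A \emph{diagram} is a composable sequence of steps modulo exchanges, that is, a morphism of the free strict monoidal category. It is drawn in a rectangle with the source at the bottom \cite{JS}. Its \emph{graph} is the underlying abstract labelled graph, together with the order of the inputs and outputs at each vertex and the order of the source and target points.

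We call a signature \emph{open} if the identity is the only diagram $\emp\to\emp$. In that case every component of a diagram meets the boundary, since a component which did not would itself be a diagram $\emp\to\emp$. In particular, graphs have no nontrivial automorphisms.

\begin{lemma}[Delpeuch--Vicary]\label{lem:DV}
For an open signature the following hold.
\begin{enumerate}[(i)]
\item There is no infinite chain of exchanges. Every diagram has a unique representative without reducible pairs, its \emph{normal form}.
\item A diagram is determined by its graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) is proved in \cite{DV} for all diagrams whose vertices are connected to the boundary. It is also proved there that two diagrams which are isotopic as plane diagrams are equal, even if the isotopy does not keep the wires upright. This gives (ii). Indeed, the union of the graph and the boundary of the rectangle is connected, so its embedding is determined up to isotopy by the cyclic orders at the vertices.
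\end{proof}

A \emph{cellular category} is a strict monoidal dg category $\cG$ which, as a graded monoidal category, is free on an open signature, and whose generators are well ordered so that $dg$ involves only generators preceding $g$. Exchanges now carry Koszul signs. As graphs have no automorphisms, the diagrams $u\to w$, each defined up to sign, form a basis of $\cG(u,w)$.

A \emph{layer} is a word $\ell=a_1\cdots a_r$ in letters and generators. We view it as the diagram $a_1\otimes\cdots\otimes a_r:s\ell\to t\ell$. Put
$$K(u,w)=\bigoplus_{s\ell=u}\cG(t\ell,w)\,[\ell],$$
where each generator $g$ in $[\ell]$ has degree $|g|-1$. We ignore the differential of $\cG$ and give $K(u,w)$ the differential
$$D[\ell]\longmapsto\sum_{\ell=\ell'g\ell''}\pm\, D\circ(1_{t\ell'}\otimes g\otimes1_{t\ell''})\,[\ell'(sg)\ell''],$$
with Koszul signs. It preserves the composite diagram $D\circ\ell$, so $K(u,w)$ is a direct sum of complexes $K_C$ indexed by the diagrams $C:u\to w$.

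\begin{lemma}\label{lem:koszul}
The complex $K_C$ is acyclic unless $C$ is an identity, in which case it is $\Bbbk$.
\end{lemma}
\begin{proof}
We follow Priddy's argument \cite{Priddy}. Let $C$ have $m\geq1$ vertices. To a basis element $D[\ell]$ attach a pair $(\sigma,r)$. Here $r$ is the number of generators in $\ell$, and $\sigma$ is the sequence which performs these generators from left to right and continues with the normal form of $D$. The pairs so obtained are exactly those where $\sigma$ represents $C$, all consecutive pairs among its first $r$ steps are reducible, and none among its last $m-r$ steps is.

By Lemma \ref{lem:DV}(i), the finitely many sequences representing $C$ can be totally ordered so that exchanges decrease them. Each term of the differential of $(\sigma,r)$ has a sequence obtained from $\sigma$ by exchanges. So $K_C$ is filtered by $\sigma$. In the associated graded complex, $(\sigma,r)$ is sent to $\pm(\sigma,r-1)$ if the latter is a basis element, and to zero otherwise.

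A sequence $\sigma$ occurs only if its reducible pairs are precisely the first $a$ pairs, for some $0\leq a\leq m-1$. It then occurs exactly for $r=a$ and $r=a+1$. Hence the associated graded complex is acyclic.
\end{proof}

\subsection{The category $\cG$ and its comatrix bialgebra.}\label{ss:G}
We construct monoidal dg categories $\cG_0\subset\cG_1\subset\cdots$, concentrated in degrees $\leq0$. At the same time we construct a monoidal dg functor $\omega$ from them to finite dimensional vector spaces, placed in degree $0$. There is a \emph{rigid} version and a \emph{plain} version, and we begin with the rigid one. Let $U=\Bbbk e_1\oplus\Bbbk e_2$, identified with its dual by the form whose coevaluation is $e_1\otimes e_2+e_2\otimes e_1$.

The category $\cG_0$ has no letters and no generators. Suppose that $\cG_s$ and $\omega$ are given. A twisted complex over $\cG_s$ has the form $M=(\bigoplus_jw_j[-i_j],\delta)$, and we call $w_j$ a \emph{term of degree} $i_j$. The component of $\delta$ from $w_j$ to $w_l$ has degree $1+i_j-i_l$, so it vanishes unless $i_l>i_j$. We call $M$ \emph{admissible} if all $i_j\geq0$ and $\rH^n\omega(M)=0$ for $n\neq0$.

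For every admissible $M$, including $M=0$, take $\kappa$ new \emph{symbols} $Y$ of \emph{stage} $s+1$, and put $M_Y=M$. We obtain $\cG_{s+1}$ by freely adjoining the following for each new symbol $Y$.
\begin{enumerate}[(a)]
\item Letters $Y_n$ for $n\in\mathbb Z$. For $x=Y_n$ we put $x^\pm=Y_{n\pm1}$. We call $n$ the \emph{level} of $x$, and say that $x$ is even or odd as $n$ is.
\item For each such letter $x$, the \emph{duality generators}. These are a cap $\eps_x:x^+x\to\emp$ and two cups $\eta_x,\eta'_x:\emp\to xx^+$, all closed of degree $0$, and $h_x:x\to x$ and $h'_x:x^+\to x^+$ of degree $-1$, with
$$dh_x=(1\otimes\eps_x)(\eta_x\otimes1)-1,\qquad dh'_x=(\eps_x\otimes1)(1\otimes\eta'_x)-1.$$
\item Generators $f_{Y,j}:Y_0\to w_j$ of degree $-i_j$, one for each term of $M_Y$. Their differentials are defined by requiring that they be the components of a closed morphism $f_Y:Y_0\to M_Y$.
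\end{enumerate}
Let $W_Y=\rH^0\omega(M_Y)\subset\omega(M_Y)^0$. Put $\omega(Y_n)=U\oplus W_Y$ for even $n$, and $\omega(Y_n)=U\oplus W_Y^*$ for odd $n$. Send caps to evaluations, cups to coevaluations, and generators of negative degree to zero. Let $\omega(f_Y)$ be the projection onto $W_Y$. These assignments respect the differentials.

In the plain version we take $U=\Bbbk$, adjoin only the letter $Y_0$ in (a), and omit (b). In both versions we put $\cG=\bigcup_s\cG_s$ and $\cD=\rH^0\Tw(\cG)$.

\begin{lemma}\label{lem:open}
The category $\cG$ is cellular.
\end{lemma}
\begin{proof}
Well order the symbols compatibly with the stages. For each symbol, list the cups and caps, then the $h$ and $h'$, and then the $f_{Y,j}$ by increasing $i_j$. It remains to see that the signature is open. In the plain version this is clear, since all sources are nonempty.

In the rigid version, orient even wires upwards and odd wires downwards. Each duality generator then has one incoming and one outgoing wire. The wires therefore join up, through the duality generators, into oriented \emph{strands}, each belonging to a single symbol. Along a strand, the level rises by $1$ at a counterclockwise half turn and falls by $1$ at a clockwise one. A simple closed curve has total turning $\pm2\pi$, so no strand is closed.

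Hence a nonidentity diagram $\emp\to\emp$ would contain a vertex $f_{Y,j}$. Choose one with $Y$ of maximal stage. The strand entering its source must start at a vertex. It cannot start at a source, because these are incoming. So it starts at the target of some $f_{Z,l}$. Then $Z$ has a later stage than $Y$, a contradiction.
\end{proof}

The functor $\omega$ factors through $\rH^0(\cG)$. We define
$$H=\int^{w\in\rH^0(\cG)}\omega(w)\otimes\omega(w)^*.$$
This is a bialgebra, and $\omega$ lifts to a monoidal functor into $\comod{H}$, see \cite{JST}. Applying the lift to twisted complexes gives the monoidal triangulated functor $\Omega:\cD\to\Db(\comod{H})$.

In the rigid version, the relations in (b) force $\eta_x=\eta'_x$ in $\rH^0(\cG)$ and make $x^+$ a left dual of $x$ there. So $\rH^0(\cG)$ is rigid, and $H$ is a Hopf algebra with bijective antipode \cite{JST}. We denote it by $H_\kappa$. In the plain version we denote $H$ by $L_\kappa$.

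We shall use the following \emph{weight}, additive over the vertices of a diagram. Duality generators have weight $0$. Recursively, $f_{Y,j}$ has a positive integer weight larger than that of every diagram occurring in $df_{Y,j}$.

\subsection{The morphisms of $\cG$.}
In the plain version we put $\bG=\cG$. In the rest of this subsection we treat the rigid version. Let $\bG$ be the quotient of $\cG$ by the monoidal dg ideal generated by all $\eta_x-\eta'_x$, $h_x$ and $h'_x$. The functor $\omega$ factors through $\bG$, in which the duality relations hold strictly. A word $w=x_1\cdots x_r$ has the left dual $w^+=x_r^+\cdots x_1^+$, with nested cups $\eta_w$ and caps $\eps_w$. A morphism $\varphi:a\to b$ has a dual $\varphi^+:b^+\to a^+$, and
\begin{equation}\label{eq:slide}
(\varphi\otimes1)\eta_a=\pm(1\otimes\varphi^+)\eta_b,\qquad\eps_b(1\otimes\varphi)=\pm\,\eps_a(\varphi^+\otimes1).
\end{equation}
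Write $(-)^{(n)}$, $n\in\mathbb Z$, for the iterates of $(-)^+$. We call $f_{Y,j}^{(n)}$ an \emph{even} or an \emph{odd vertex} according to the parity of $n$. An even vertex has source $Y_n$, and an odd vertex has target $Y_n$.

An \emph{ascending diagram} is a diagram in the signature formed by the cups $\eta_x$ and the odd vertices. This signature is open, because all its targets are nonempty. The \emph{reduced graph} of a diagram of $\cG$ is obtained from its graph by erasing the duality generators, so that its edges are the strands.

\begin{lemma}\label{lem:basis}
The ascending diagrams $\emp\to w$ form a basis of $\bG(\emp,w)$. They correspond bijectively to the reduced graphs of the diagrams $\emp\to w$ of $\cG$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the ascending diagrams with source $\emp$. To prove that they span, we show that applying an even vertex or a cap to such a diagram $D$ gives an element of $V$. We use induction on the number of steps of $D$. If the new step uses no output of the last step of $D$, then the two steps commute and the induction applies. So assume that it uses such an output.

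Suppose that the new step is an even vertex. Its input is even, so the last step of $D$ is a cup. The first relation of \eqref{eq:slide} turns the two steps into cups followed by an odd vertex. Thus $V$ is stable under even vertices.

For caps we use in addition an outer induction on the stage. If the last step of $D$ is a cup, it shares exactly one wire with the cap, and the two cancel. If it is an odd vertex, the second relation of \eqref{eq:slide} turns the two steps into an even vertex followed by caps of earlier stages. These preserve $V$.

Now send each diagram of $\cG$ containing an $h$ or $h'$ to zero, and each other diagram to its reduced graph, with the vertices ordered up to Koszul sign. This respects the relations of $\bG$. It gives a linear map from $\bG(\emp,w)$ onto the span of the reduced graphs, sending each ascending diagram to a single graph up to sign.

An ascending diagram can be recovered from this reduced graph. Its cups lie on exactly those edges which have no end at the source of an $f_{Y,j}$. The levels of its vertices and wires are determined successively, starting from the word $w$. Thus its graph is determined, and Lemma \ref{lem:DV}(ii) applies. Both assertions follow.
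\end{proof}

Read along its orientation, a strand is a path in the following dg category $\cS$. The objects are the integers. For each $n$, let $e$ be the even and $o$ the odd member of $\{n,n+1\}$. There are free generators $\eps_n:e\to o$ and $\eta_n,\eta'_n:o\to e$ of degree $0$, and $h_n:n\to n$ and $h'_n:n+1\to n+1$ of degree $-1$. The element $dh_n+1$ is the loop at $n$ formed by $\eps_n$ and $\eta_n$. The element $dh'_n+1$ is the loop at $n+1$ formed by $\eps_n$ and $\eta'_n$.

\begin{lemma}\label{lem:strand}
For all $a,b\in\mathbb Z$, the cohomology of $\cS(a,b)$ is one dimensional, spanned by the class of any path of degree $0$.
\end{lemma}
\begin{proof}
Each $\eps_n$ has a left and a right inverse in $\rH^0(\cS)$, so we may assume that $a=0$. Let $N$ be the left module with all values $\Bbbk$, on which the generators of degree $0$ act by $1$. Since $\cS$ is free as a graded category, $N$ has the standard resolution by a twisted sum of shifted corepresentable modules, with one summand $[n]$ for each object and one summand $[c]$ for each generator.

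Filter this resolution, starting with $[0]=\cS(0,-)$ and taking the pairs $\{n,n+1\}$ in order of increasing distance from $0$. For each pair, add first the new object together with $[\eps_n]$, then $[\eta_n]$ with $[h_n]$, and then $[\eta'_n]$ with $[h'_n]$. Each subquotient is, up to shift and sign, the cone of an identity or of composition with $\eps_n$. So it is acyclic, and $\cS(0,-)\to N$ is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop:strict}
The projection $\cG\to\bG$ is a quasi-isomorphism on all complexes of morphisms.
\end{proposition}
\begin{proof}
Duality gives $\rH^*\cG(u,w)\cong\rH^*\cG(\emp,wu^+)$, and likewise for $\bG$. So we need only treat the source $\emp$. Filter both sides by weight. These filtrations are exhaustive and bounded below. The associated graded complexes split according to the reduced graph $\Gamma$. On the side of $\bG$, the summand of $\Gamma$ is one dimensional by Lemma \ref{lem:basis}. We claim that on the side of $\cG$ it is, up to a shift,
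$$\bigotimes_{e\text{ edge of }\Gamma}\cS(a_e,b_e),$$
where $a_e$ and $b_e$ are the levels at the two ends of $e$. By Lemma \ref{lem:strand}, the claim implies the proposition.

A diagram with reduced graph $\Gamma$ gives a path in $\cS$ for each edge. It is determined by these paths, by Lemma \ref{lem:DV}(ii), and the graded differential acts on them as in $\cS$. It remains to realize every family of paths, starting from one which is realized.

Two paths with the same ends are related by three kinds of moves: inserting or deleting an $h$ or $h'$; interchanging $\eta$ and $\eta'$; and inserting or deleting a backtrack $n\to n\pm1\to n$. All of these can clearly be made in a diagram, except perhaps the deletion of a backtrack.

A backtrack is a cup and a cap joined by a wire, with their other legs on opposite sides of that wire. Suppose that the wire is the right leg of the cup, the other case being symmetric. The steps between the cup and the cap compose to $D_1\otimes1\otimes D_2$, where $D_1$ lies to the left of the wire and $D_2$ to its right. Up to sign,
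$$(1\otimes\eps\otimes1)(D_1\otimes1\otimes D_2)(1\otimes\eta\otimes1)=(D_1\otimes1)(1\otimes z\otimes1)(1\otimes D_2),$$
where $z=(1\otimes\eps)(\eta\otimes1)$. Replacing $z$ by the identity deletes the backtrack.
\end{proof}

\subsection{The complexes $\Delta(\lambda)$ and $\nabla(\lambda)$.}
By Proposition \ref{prop:strict} we may identify $\cD$ with $\rH^0\Tw(\bG)$. Define the \emph{height} of a word as the sum of the heights of its letters. Here all the $Y_n$ have the same height, a positive integer larger than the height of every term of $M_Y$. We write $\Hom^*$ for graded morphism spaces.

\begin{proposition}\label{prop:delta}
In both versions there are, for every word $\lambda$, twisted complexes over $\bG$ and maps $\Delta(\lambda)\to\lambda\to\nabla(\lambda)$, with composite $c_\lambda$, which have the following properties.
\begin{enumerate}[(i)]
\item The maps are the projection onto a term and the inclusion of a term. All other terms have smaller height than $\lambda$.
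\item $\Hom^*(\Delta(\mu),\nabla(\lambda))$ is zero for $\mu\neq\lambda$, and is $\Bbbk c_\lambda$ for $\mu=\lambda$.
\item The complexes $\omega\Delta(\lambda)$ and $\omega\nabla(\lambda)$ have cohomology only in degree $0$, and $\rH^0\omega(c_\lambda)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In the plain version, put $\nabla(\lambda)=\lambda$ and $\Delta(Y_0)=\Cone(f_Y)[-1]$, and extend $\Delta$ to words by tensor products. Then (i) is clear. So is (iii), since $\omega\Delta(Y_0)\simeq U\subset\omega(Y_0)$. The terms of $\Delta(\mu)$ are indexed by the layers with source $\mu$. Filter the complex of morphisms from $\Delta(\mu)$ to $\lambda$ by the total weight of the diagram and the layer. The associated graded complex is $K(\mu,\lambda)$, so (ii) follows from Lemma \ref{lem:koszul}.

Now take the rigid version. For $x=Y_n$, put $\nabla(x)=x$ if $n$ is even, and $\nabla(x)=\Cone(f_Y^{(n)}:M_Y^{(n)}\to x)$ if $n$ is odd. An \emph{ascent} of $\lambda=x_1\cdots x_r$ is a pair $\{i,i+1\}$ with $x_{i+1}=x_i^+$. Put
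$$\nabla(\lambda)=\bigoplus_S\Bigl(\bigotimes_{i\notin\bigcup S}\nabla(x_i)\Bigr)[\,|S|\,],$$
where $S$ runs over the sets of pairwise disjoint ascents. The differential is twisted by the maps which remove one ascent from $S$ and insert the corresponding cup, with Koszul signs. Let $\Delta(\lambda)$ be the right dual of $\nabla(\lambda^+)$. Then (i) holds.

By construction, $\nabla(\lambda)\otimes\nabla(\nu)=\nabla(\lambda\nu)$ unless $\lambda=\lambda'x$ and $\nu=x^+\nu'$ for some letter $x$. In that case there is a triangle
\begin{equation}\label{eq:tri}
\nabla(\lambda')\otimes\nabla(\nu')\longrightarrow\nabla(\lambda)\otimes\nabla(\nu)\longrightarrow\nabla(\lambda\nu)\longrightarrow,
\end{equation}
whose first map inserts $\eta_x$.

(ii) We first show that $\Hom^*(\emp,\nabla(\lambda))=0$ for $\lambda\neq\emp$. The terms of $\nabla(\lambda)$ are indexed by the layers $\ell$ of cups and odd vertices with $t\ell=\lambda$. By Lemma \ref{lem:basis}, the complex $\bG(\emp,\nabla(\lambda))$ has a basis of pairs $(\ell,D)$, with $D:\emp\to s\ell$ ascending. Filter it by total weight. The differential of $\bG$ and those of the $M_Y^{(n)}$ lower the weight. The remaining part of the differential moves one generator from $\ell$ to $D$, and so preserves the ascending diagram $C=\ell\circ D$.

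Call a generator of $C$ \emph{exposed} if its outputs are consecutive boundary points. There is one, namely the last step of $C$. Since all targets are nonempty, no later step can lie between the legs of an exposed cup. So an exposed generator commutes with all later steps. By Lemma \ref{lem:DV}(ii), the pairs with composite $C$ therefore correspond to the subsets of the set of exposed generators. The graded complex of $C$ is the augmented chain complex of a nonempty simplex, up to signs, and is acyclic.

Lemma \ref{lem:basis} also gives $\Hom^*(\emp,\emp)=\Bbbk$. Now
$$\Hom^*(\Delta(\mu),\nabla(\lambda))\cong\Hom^*(\emp,\nabla(\lambda)\otimes\nabla(\mu^+)).$$
If $\lambda$ and $\mu$ end in the same letter, then \eqref{eq:tri} allows us to delete it from both without changing this space. If they do not, the space is $\Hom^*(\emp,\nabla(\lambda\mu^+))$, which vanishes unless $\lambda=\mu=\emp$. For $\mu=\lambda$ this procedure yields the generator $\eta_\lambda$, which corresponds to $c_\lambda$.

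(iii) Since $M_Y$ is admissible, $\omega\nabla(Y_n)$ has cohomology only in degree $0$. This cohomology $Q_{Y_n}$ is $U\oplus W_Y$ for even $n$, and $U$ for odd $n$. One of $x,x^+$ is odd, so the image of $\eta_x$ in $Q_x\otimes Q_{x^+}$ is $e_1\otimes e_2+e_2\otimes e_1$.

Let $Q_\lambda$ be the quotient of $Q_{x_1}\otimes\cdots\otimes Q_{x_r}$ by these elements, placed at all the ascents. Extend $e_1,e_2$ to a basis of each $Q_x$. The rules $e_1e_2\mapsto-e_2e_1$ terminate and have no overlaps. By the diamond lemma \cite{Bergman}, the monomials with no $e_1e_2$ at an ascent form a basis of $Q_\lambda$. It follows that
$$Q_{\lambda'}\longrightarrow Q_{\lambda'x}\otimes Q_{x^+},\qquad v\longmapsto ve_1\otimes e_2+ve_2\otimes e_1,$$
is injective, because $v\mapsto ve_1$ sends distinct basis monomials to distinct basis monomials. Induction on the length, using \eqref{eq:tri} with $\nu=x^+$, gives $\omega\nabla(\lambda)\simeq Q_\lambda$. Dually, $\omega\Delta(\lambda)\simeq Q_{\lambda^+}^*$.

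Finally, $\rH^0\omega(c_\lambda)$ corresponds to the image of $\eta_\lambda$ in $Q_\lambda\otimes Q_{\lambda^+}$. The coefficient of $e_1\cdots e_1\otimes e_2\cdots e_2$ in this image is $1$.
\end{proof}

\subsection{The equivalence between twisted complexes and comodules.}

\begin{theorem}\label{thm:C}
For $H=H_\kappa$ and for $H=L_\kappa$, the functor $\Omega:\cD\to\Db(\comod{H})$ is an equivalence of monoidal triangulated categories. The bialgebra $L_\kappa$ is pointed.
\end{theorem}
\begin{proof}
Call a finite set $\Lambda$ of words \emph{closed} if it contains all the terms of $\Delta(\lambda)$ and $\nabla(\lambda)$ for $\lambda\in\Lambda$. By Proposition \ref{prop:delta}(i), the closed sets form a directed family which exhausts the words. Fix one. Let $\bG_\Lambda$ be the full subcategory on $\Lambda$, and put $\cD_\Lambda=\rH^0\Tw(\bG_\Lambda)\subset\Der(\bG_\Lambda)$. The words of $\Lambda$ below a given height generate the same triangulated subcategory as their $\Delta$'s, and as their $\nabla$'s.

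\emph{Step 1: filtrations.} Let $0\neq X\in\Der(\bG_\Lambda)$. Choose $\lambda\in\Lambda$ of minimal height with $C_\lambda=\Hom^*(\Delta(\lambda),X)\neq0$. Then $X$ is acyclic at all words of smaller height, so $c_\lambda$ induces $\Hom^*(\nabla(\lambda),X)\cong C_\lambda$. Let $X'$ be the cone of the evaluation $\nabla(\lambda)\otimes C_\lambda\to X$. By Proposition \ref{prop:delta}(ii), passing from $X$ to $X'$ kills $C_\lambda$ and leaves every other $C_\mu$ unchanged.

Repeating this, we see that $X$ is an iterated extension of the objects $\nabla(\lambda)\otimes C_\lambda$. For the last $\lambda$ with $C_\lambda\neq0$, we get a map $X\to\nabla(\lambda)\otimes C_\lambda$ which is bijective on $\Hom^*(\Delta(\lambda),-)$. Hence a shift of $c_\lambda$ factors through $X$. By Proposition \ref{prop:delta}(iii), the complex $\omega(X):=X\otimes^{\mathbf L}_{\bG_\Lambda}\omega$ is therefore not acyclic.

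The same argument applies to left modules. It shows that a left dg module $N$ is an iterated extension of the modules $\Hom(\Delta(\lambda),-)\otimes\rH^*N(\nabla(\lambda))$.

\emph{Step 2: a tilting object.} Take $N=\omega$. We find that $\omega$ is corepresented on $\bG_\Lambda$ by an object $T\in\cD_\Lambda$ which is an iterated extension of finitely many unshifted $\Delta(\lambda)$'s. So $\Hom^*(T,T)=\rH^*\omega(T)$ lies in degree $0$. By Step 1, $T$ is a compact generator of $\Der(\bG_\Lambda)$.

Let $A_\Lambda$ be the finite dimensional algebra of endomorphisms of the functor $\omega$ on $\rH^0(\bG_\Lambda)$. The category $\bG_\Lambda$ lies in degrees $\leq0$, and $\omega$ lies in degree $0$. So $A_\Lambda$ is also the endomorphism algebra of $\omega$ in the derived category of left modules, that is, $A_\Lambda=\End(T)^{\mathrm{op}}$. Thus the functor $\omega:\Der(\bG_\Lambda)\to\Der(A_\Lambda\text{-}\mathsf{Mod})$ sends $T$ to the free module of rank one, and is bijective on its graded endomorphisms. It preserves sums, so it is an equivalence \cite[4.2]{Keller}.

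Suppose that $\rH^*\omega(X)$ is finite dimensional. Then so is each $C_\lambda$, because $\Delta(\lambda)$ lies in the thick subcategory generated by $T$. Step 1 then gives $X\in\cD_\Lambda$. We obtain an equivalence
$$\cD_\Lambda\simeq\Db(A_\Lambda\text{-}\mathsf{mod})=\Db(\comod{H_\Lambda}),$$
where $H_\Lambda$ is the coend of $\omega$ over $\rH^0(\bG_\Lambda)$.

\emph{Step 3: the limit.} The coalgebra $H$ is the filtered colimit of the $H_\Lambda$. A bounded complex of finite dimensional comodules involves finitely many coefficients and equations, and so does a chain map or a homotopy. Moreover, the functors between the categories $\comod{H_\Lambda}$ do not change underlying complexes. Hence $\Db(\comod{H})$ is the filtered colimit of the $\Db(\comod{H_\Lambda})$. The functor $\Omega$ is the colimit of the equivalences of Step 2.

In the plain version, the objects $\Omega\Delta(\lambda)$ are one dimensional comodules, and they generate $\Db(\comod{H})$ as a triangulated category. So every simple comodule is one of them, and $L_\kappa$ is pointed.
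\end{proof}

\section{Categories of comodules and monoidal homotopy theories.}
We now construct the functor $\Phi$ of \eqref{eq:span} and prove Theorems A and B. In the first two subsections, $\cT=\rH^0(\cA)/\cK$ and $\hT$ are as in Subsection \ref{ss:not}.

\subsection{Realizations of cellular categories.}
The morphisms of $\cT$ are only fractions of morphisms of $\cA$, so we cannot simply choose images in $\cA$ for the generators. Instead we construct a lax monoidal functor to $\Mod{\cA}$, as a free algebra.

Let $\cG$ be any cellular category. Suppose given an object $E_a\in\cA$ for each letter and each generator $a$. For a layer $\ell=a_1\cdots a_r$, put $E_\ell=E_{a_1}\otimes\cdots\otimes E_{a_r}$. Consider the graded $\cA$-modules
$$B(w)=\bigoplus_\ell\cG(t\ell,w)\otimes E_\ell.$$
They are functorial in $w$. Juxtaposition gives associative and unital products $B(u)\otimes B(w)\to B(uw)$. For Day convolution, $B$ is the tensor algebra on $\bigoplus_a\cG(ta,-)\otimes E_a$. A derivation $\tau$ of $B$ is therefore freely determined by its restrictions $E_a\to B(ta)$. Let $\iota_w:E_w\to B(w)$ be the inclusion given by the layer $w$ and the identity diagram.

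A \emph{realization} of $\cG$ is a choice of the $E_a$ together with a differential $d_0+\tau$ on $B$, subject to the following conditions. The map $d_0$ is induced by the differentials of $\cG$ and of the $E_\ell$. The map $\tau$ is a derivation which vanishes on $E_x$ for every letter $x$. For every generator $g$,
\begin{equation}\label{eq:tau}
\tau|_{E_g}=g\circ\iota_{sg}\circ p_g-b_g,
\end{equation}
where $b_g$ involves only generators preceding $g$, both in diagrams and in layers, and $p_g:E_g\to E_{sg}$ is a closed map of degree $1-|g|$ which is an equivalence up to shift.

\begin{proposition}\label{prop:real}
In a realization, each $B(w)$ is cofibrant and each $\iota_w$ is an equivalence. Consequently $B$ induces a monoidal triangulated functor $\Phi:\rH^0\Tw(\cG)\to\cT$ with $\Phi(w)\cong E_w$.
\end{proposition}
\begin{proof}
As $E_g$ is representable, $b_g$ involves only finitely many diagrams and layers. So we can recursively give \emph{every} generator $g$ a positive integer weight, larger than the total weight of each term of $dg$ and of $b_g$. Filter $B(w)$ by the total weight of the diagram and the layer. The part of weight $0$ is $E_w$.

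In the associated graded module there remain only the differentials of the $E_\ell$ and the first term of \eqref{eq:tau}. Tensor products of the maps $p_g$ then define a chain map
$$\operatorname{gr}B(w)\longrightarrow\bigoplus_uK(u,w)\otimes E_u.$$
In each weight, filter both sides by the number of generators in the layer. This filtration is finite. On its subquotients the map is a sum of tensor products of equivalences, hence an equivalence, since $\cK$ is a tensor ideal. By Lemma \ref{lem:koszul}, the pieces of $\operatorname{gr}B(w)$ of positive weight lie in $\Loc(\cK)$. Thus $\iota_w$ is an equivalence. The same filtrations show that $B(w)$ is semi-free, and so cofibrant.

The product $B(u)\otimes B(w)\to B(uw)$ carries $\iota_u\otimes\iota_w$ to $\iota_{uw}$, so it is an equivalence. The unit is the equivalence $\iota_\emp$. The lax monoidal dg functor $B$ extends to twisted complexes. By induction on the number of terms, its products are still equivalences and its values are isomorphic in $\hT$ to objects of $\cT$.
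\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cG\subset\cG'$ be cellular categories. Assume that $\cG'$ is obtained by freely adjoining the components of a morphism $g:u\to M$ of degree $m$ with $dg=z$, where $u$ is a word and $M$ and $z$ belong to $\Tw(\cG)$. Then every realization of $\cG$ with $\Phi(z)=0$ extends to $\cG'$. If $z=0$ and $m=0$, then $\Phi(g)$ can be any prescribed morphism $\Phi(u)\to\Phi(M)$ of $\cT$.
\end{lemma}
\begin{proof}
By \eqref{eq:roof}, there are an equivalence $p:E\to E_u$ in $\cA$ and a map $b:E\to B(M)$ of degree $m$ with $db=z\iota_up$. If $z=0$ and $m=0$, we can choose them so that $bp^{-1}$ is the prescribed morphism.

For each component $g_j$ of $g$, let $E_{g_j}$ be a shift of $E$, and let $B'$ be the resulting graded algebra for $\cG'$. Choose the shifts so that the inclusions $E_{g_j}\to B'(tg_j)$ are the components of a map $\sigma:E\to B'(M)$ of degree $m-1$. Extend the differential by
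$$d\sigma=g\iota_up-b.$$
The right hand side is closed. So the square of the differential vanishes on the $E_{g_j}$, and hence on $B'$. Since $M$ is one-sided, the components of this equation have the form \eqref{eq:tau}, with $p_{g_j}=\pm p$. If $z=0$, then $\sigma$ is a homotopy between $g\iota_up$ and $b$, so $\Phi(g)=bp^{-1}$.
\end{proof}

A realization also extends to new letters, with arbitrary objects $E_x$, and to unions of chains. In all these extensions the maps $B(w)\to B'(w)$ commute with $\iota_w$. They are therefore equivalences, and the new functor $\Phi$ extends the old one.

\subsection{Monoidal triangulated categories as quotients.}
We return to the category $\cG$ of Subsection \ref{ss:G}.

\begin{lemma}\label{lem:sat}
Let $\cT$ have size at most $\kappa$, and in the rigid version let $\cT$ be rigid. Then $\cG$ has a realization with the following property. For every admissible $M$ and every morphism $t:X\to\Phi(M)$ of $\cT$, there are a symbol $Y$ with $M_Y=M$ and an isomorphism $\Phi(Y_0)\cong X$ which carries $\Phi(f_Y)$ to $t$.
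\end{lemma}
\begin{proof}
Suppose that $\cG_s$ has been realized. For each admissible $M$ over $\cG_s$, there are at most $\kappa$ pairs $(X,t)$ up to isomorphism. Assign such a pair to each symbol $Y$ of stage $s+1$ with $M_Y=M$, so that all of them are used.

Treat these symbols one after another. Put $E_{Y_0}=X$. In the rigid version, choose the other $E_{Y_n}$ so that $E_{Y_{n+1}}$ is a left dual of $E_{Y_n}$ in $\cT$ for all $n$. By Lemma \ref{lem:extend}, we can realize the caps as the evaluations, and both cups as the coevaluations. Since $\Phi$ is monoidal, it then kills the cycles $dh_x$ and $dh'_x$. So the same lemma lets us adjoin $h_x$ and $h'_x$. Finally, in both versions, adjoin $f_Y$ with $\Phi(f_Y)=t$.

This realizes $\cG_{s+1}$. Every twisted complex over $\cG$ is defined over some $\cG_s$, so the union has the required property.
\end{proof}

\begin{theorem}\label{thm:A}
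Let $\cT$ be a monoidal triangulated category of size at most $\kappa$. The following are equivalent.
\begin{enumerate}
\item $\cT$ is algebraic and rigid.
\item There is a monoidal triangulated equivalence $\cT\simeq\Db(\comod{H})/\cN$ for some Hopf algebra $H$ with bijective antipode and some thick tensor ideal $\cN$.
\item There is such an equivalence with $H=H_\kappa$.
\end{enumerate}
They remain equivalent if rigidity is omitted in (1), any bialgebra is allowed in (2), and $H_\kappa$ is replaced by $L_\kappa$ in (3).
\end{theorem}
\begin{proof}
Clearly (3) implies (2). A category as in (2) is a quotient of the homotopy category of bounded complexes in $\comod{H}$, so it is algebraic. It is rigid whenever $\comod{H}$ is. Thus (2) implies (1).

Assume (1), and let $\Phi:\cD\to\cT$ be given by Lemma \ref{lem:sat}. Its kernel $\cN$ is a thick tensor ideal, and the induced functor $\overline\Phi:\cD/\cN\to\cT$ reflects isomorphisms. By Theorem \ref{thm:C}, it suffices to show that $\overline\Phi$ is an equivalence. Taking $M=0$ in Lemma \ref{lem:sat} shows that every object of $\cT$ is isomorphic to the image of a letter.

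Call an object of $\cD$ \emph{good} if it is isomorphic in $\cD/\cN$ to an admissible complex. Every word is good. Every good object is isomorphic in $\cD/\cN$ to a letter, by Lemma \ref{lem:sat} with $t=1$.

\emph{Step 1: $\overline\Phi$ is full on good objects.} Let $M$ and $M'$ be admissible, and let $t:\Phi M\to\Phi M'$. Apply Lemma \ref{lem:sat} to the admissible complex $M\oplus M'$ and the morphism $(1,t):\Phi M\to\Phi M\oplus\Phi M'$. We get maps $M\leftarrow Y_0\to M'$. The first is invertible in $\cD/\cN$, and the resulting fraction has image $t$.

\emph{Step 2: a twisted complex $X$ with all terms in degrees $\geq0$ is good.} If $X$ is not admissible, let $n\geq1$ be maximal with $\rH^n\omega(X)\neq0$. The terms of degree $\geq n$ form a twisted subcomplex $X_{\geq n}$. The shift $M=X_{\geq n}[n]$ is admissible, and $\rH^0\omega(M)$ is the space of $n$-cocycles of $\omega(X)$.

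By Lemma \ref{lem:sat} there is a symbol $Y$ with $M_Y=M$ and $\Phi(Y_0)=0$. Let $X'$ be the cone of the composite $Y_0[-n]\to X_{\geq n}\to X$. Its new term has degree $n-1\geq0$, and $X\cong X'$ in $\cD/\cN$. Since $\omega(f_Y)$ maps onto $\rH^0\omega(M)$, the complex $\omega(X')$ has no cohomology in degrees $\geq n$. We conclude by induction on $n$.

\emph{Step 3: all objects are good.} By Step 2, it suffices to show that $x[1]$ is good for every letter $x$. Choose a letter $y$ with $\Phi(y)\cong\Phi(x)[1]$. The object $y[-1]$ is good by Step 2. By Step 1, the isomorphism $\Phi(y[-1])\cong\Phi(x)$ lifts to a morphism of $\cD/\cN$, which must be invertible. Hence $x[1]\cong y$.

\emph{Step 4: $\overline\Phi$ is faithful.} We now know that it is full. Let $\varphi:X\to X'$ satisfy $\overline\Phi(\varphi)=0$, and let $i:X'\to\Cone(\varphi)$ be the canonical map. Then $\overline\Phi(i)$ has a retraction, which lifts to some $r$. The composite $ri$ is invertible because its image is. Since $i\varphi=0$, we get $\varphi=0$.
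\end{proof}

\subsection{Monoidal model structures on comodules.}
Let $\cM$ be a monoidal dg model category. Call a small full dg subcategory $\cA\subset\cM$ \emph{suitable} if it consists of cofibrant objects, contains $\mathbf 1$, and is closed up to isomorphism under tensor products, shifts, cones and a fibrant replacement functor. Let $\cK$ consist of its objects which vanish in $\Ho(\cM)$.

The fibrant objects of $\cA$ are right orthogonal to $\cK$, and every object maps to one of them with cone in $\cK$. So $\cT=\rH^0(\cA)/\cK$ is equivalent to the full subcategory of $\Ho(\cM)$ on the objects of $\cA$. In particular, every essentially small full monoidal triangulated subcategory of $\Ho(\cM)$ is algebraic.

The inclusion of $\cA$ extends to a monoidal left Quillen functor $\Mod{\cA}\to\cM$, whose derived functor factors through $\hT$. We call a functor a \emph{localization} if it has a fully faithful right adjoint. The next lemma is a dg form of Dugger's presentation theorem \cite{Dugger}.

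\begin{lemma}\label{lem:pres}
There is a suitable $\cA$ such that $\hT\to\Ho(\cM)$ is a localization. If $\Ho(\cM)$ is compactly generated and its compact objects form a rigid monoidal subcategory, then $\cA$ can be chosen with $\cT$ rigid.
\end{lemma}
\begin{proof}
In the second case, choose $\cA$ so that $\cT$ is the category of compact objects. Then $\hT\to\Ho(\cM)$ preserves sums and is an equivalence on compact generators. So it is an equivalence.

In general, by \cite[Proposition 2.3]{Dugger} and the accessibility of the tensor product, there is a regular cardinal $\rho$ with the following properties. The category $\cM$ is locally $\rho$-presentable, and its $\rho$-presentable objects form a monoidal subcategory. Weak equivalences are closed under $\rho$-filtered colimits. There are cofibrant and fibrant replacement functors $Q$ and $R$ which preserve $\rho$-filtered colimits and $\rho$-presentable objects. Let $\cA$ be a skeleton of the $\rho$-presentable cofibrant objects.

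Write $X\in\cM$ as a $\rho$-filtered colimit of $\rho$-presentable objects $X_i$. The right adjoint of $\Mod{\cA}\to\cM$ sends the fibrant object $RQX$ to $\varinjlim\cA(-,RQX_i)$. In both model categories, $\rho$-filtered colimits are homotopy colimits. So the left derived functor sends this module back to $\varinjlim RQX_i=RQX$, and the derived counit is invertible. Thus $\Der(\cA)\to\Ho(\cM)$ is a localization, and therefore so is $\hT\to\Ho(\cM)$.
\end{proof}

We also need the \emph{coderived} model structure on $\Ch(\Comod{H})$ \cite[Theorem 9.6]{PS}. It is combinatorial, its cofibrations are the monomorphisms, and its fibrant objects are the complexes of injectives. Its homotopy category is compactly generated by the full subcategory $\Db(\comod{H})$ \cite[Proposition 2.3]{Krause}. Its trivial objects form the localizing subcategory, in the category of complexes up to homotopy, generated by the totalizations of short exact sequences \cite[\S 4]{Positselski}. They form a tensor ideal, because the tensor product is exact and preserves sums.

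\begin{theorem}\label{thm:B}
Let $\cM$ be a monoidal dg model category, and let $H=L_\kappa$ with $\kappa$ sufficiently large. Then $\Comod{P\otimes H}$ has a combinatorial monoidal model structure whose cofibrations are the monomorphisms, and there are monoidal Quillen equivalences
$$\Comod{P\otimes H}\longleftarrow\cM'\longrightarrow\cM.$$
If $\Ho(\cM)$ is compactly generated and its compact objects form a rigid monoidal subcategory, then the same holds for $H=H_\kappa$.
\end{theorem}
\begin{proof}
Take $\cA$ as in Lemma \ref{lem:pres}, and let $\kappa$ be at least the size of $\cT$. Let $B$ be the realization given by Lemma \ref{lem:sat}. Let $F:\Mod{\cG}\to\cM$ be the composite of $-\otimes_{\cG}B$ with $\Mod{\cA}\to\cM$. It is left Quillen, because the $B(w)$ are cofibrant. It is lax monoidal. By Proposition \ref{prop:real}, its structure maps are weak equivalences on representable modules, and hence on all cofibrant modules.

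By the proof of Theorem \ref{thm:A} and by \cite[\S 2]{Neeman}, the sum-preserving functor $\Der(\cG)/\Loc(\cN)\to\hT$ is an equivalence on compact generators. So it is an equivalence. Together with Lemma \ref{lem:pres}, this shows that $\mathbf LF:\Der(\cG)\to\Ho(\cM)$ is a localization. Its kernel $\cL$ is a tensor ideal.

The model category $\Mod{\cG}$ is left proper and combinatorial. By \cite[Proposition 3.2]{Dugger}, there is therefore a set $S$ of maps such that $F$ is a Quillen equivalence on the left Bousfield localization $\cM'$ of $\Mod{\cG}$ at $S$. The weak equivalences of $\cM'$ are then the maps with cone in $\cL$.

Next consider the monoidal functor $J=-\otimes_{\cG}\omega:\Mod{\cG}\to\Ch(\Comod{H})$. It sends generating cofibrations to monomorphisms, and generating trivial cofibrations to monomorphisms with contractible cokernel. So it is left Quillen for the coderived structure. By Theorem \ref{thm:C}, $\mathbf LJ$ is an equivalence on compact generators. Hence $J$ is a Quillen equivalence.

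Localize the coderived structure at $\mathbf LJ(S)$. This is possible because it is combinatorial and all its objects are cofibrant. The functor $J$ remains a Quillen equivalence between the localizations \cite[Theorem 3.3.20]{Hirschhorn}. The new weak equivalences are the maps with cone in the tensor ideal $\mathbf LJ(\cL)$.

Both localized structures are monoidal. Indeed, the pushout product of two cofibrations is a cofibration, and its cokernel is the tensor product of the two cokernels. A cofibration is trivial exactly when its cokernel lies in the relevant tensor ideal. The units are cofibrant.

Finally, a comodule over $P\otimes H$ is a vector space with commuting coactions of $P$ and $H$. Pareigis's theorem therefore gives a monoidal equivalence $\Ch(\Comod{H})\simeq\Comod{P\otimes H}$.
\end{proof}

\subsection{Examples and limits of the theory.}

\begin{example}\label{ex:fib}
Let $\cC$ be a small $\Bbbk$-linear rigid abelian monoidal category. Then $\Db(\cC)$ is algebraic and rigid, so it is a quotient of $\Db(\comod{H_\kappa})$ for large $\kappa$. If $\cC$ is a finite tensor category, the same holds for its stable category.

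Take for $\cC$ the Fibonacci fusion category, which has an object $X$ with $X\otimes X\cong\mathbf 1\oplus X$. There is no monoidal triangulated functor from $\Db(\cC)$ to complexes of vector spaces, since the Euler characteristic of the image of $X$ would be an integer $\chi$ with $\chi^2=1+\chi$. So Tannaka reconstruction over $\Bbbk$ does not apply to $\Db(\cC)$, even in its derived form. Nevertheless, by Theorem \ref{thm:B}, $\Db(\cC)$ is the category of compact objects for a monoidal model structure on the comodules over an ordinary Hopf algebra.
\end{example}

Recall that the spectrum of a monoidal triangulated category is the space of its prime thick tensor ideals \cite{Balmer,BKS}.

\begin{corollary}
Let $X$ be a quasi-compact quasi-separated $\Bbbk$-scheme such that $\Perf(X)$ has size at most $\kappa$. Then $\Perf(X)$ is a monoidal Verdier quotient of $\Db(\comod{H_\kappa})$, and $X$ is homeomorphic to a subspace of the spectrum of $\Db(\comod{H_\kappa})$.
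\end{corollary}
\begin{proof}
The category $\Perf(X)$ is rigid. It is algebraic, since it lies in the homotopy category of the flat model structure on complexes of $\mathcal O_X$-modules \cite{Gillespie}. So Theorem \ref{thm:A} applies. The spectrum of a quotient by $\cN$ is the subspace of primes containing $\cN$, and the spectrum of $\Perf(X)$ is $X$ \cite{BKS}.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:A} has no braided or symmetric version. Suppose that $H$ is coquasitriangular, for instance commutative, and that the quotient functor onto $\cT$ is braided. Let $X\in\cT$ be the image of a complex of total dimension $N$. Then the braid group on $n$ strands spans a subspace of $\End(X^{\otimes n})$ of dimension at most $N^{2n}$. For the generating object of Deligne's category $\mathrm{Rep}(GL_t)$ \cite{Deligne}, this dimension is $n!$. Hence the bounded homotopy category of $\mathrm{Rep}(GL_t)$ is not a braided quotient of this kind.

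Nor can the Hopf algebra in Theorem \ref{thm:A} be pointed in general. That would force $\cT$ to be generated by invertible objects, which fails in Example \ref{ex:fib}.
\end{remark}

\end{document}
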